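\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Optimal Bandit Regret for Prophet Inequality and Pandora's Box}
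\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bandit versions of Prophet Inequality and Pandora's Box, a learner faces $n$ unknown distributions for $T$ rounds and sees only the reward of the policy it plays. Gatmiry, Kesselheim, Singla, and Wang obtained regret $\tO(n^3\sqrt T)$ for the first problem and $\tO(n^{5.5}\sqrt T)$ for the second, against lower bounds of $\Omega(\sqrt T)$ and $\Omega(\sqrt{nT})$.

We determine the minimax regret of both problems, for all $n$ and $T$, up to logarithmic factors. It is $\widetilde\Theta(\min\{n\sqrt T,\,T^{2/3}\})$ for Prophet Inequality and $\widetilde\Theta(\min\{n\sqrt T,\,T\})$ for Pandora's Box. The algorithms run in polynomial time and work for arbitrary distributions on $[0,1]$. The lower bounds show that bandit feedback is strictly harder than semi-bandit feedback in both problems.

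The main observation is that a coarse empirical model becomes accurate on near-optimal policies once we correct a single number per box, its inspection cost. This turns both problems into $n$-dimensional linear problems. The $T^{2/3}$ bound comes from a separate group-testing algorithm, which finds an $\epsilon$-optimal stopping rule in $\tO(1/\epsilon^2)$ bandit rounds.
\end{abstract}

\section{Introduction}

Many problems in Stochastic Optimization ask for a policy that inspects independent random variables $X_1\sim\D_1,\ldots,X_n\sim\D_n$ one at a time and decides when to stop. If the distributions are unknown, the policy must be learned through repeated play. In each of $T$ rounds the learner picks a policy, possibly at random, and the policy is run on fresh values. Writing $\opt$ for the expected reward of the best policy for the true distributions, the \emph{regret} is
\[
\textstyle T\cdot\opt-\E\big[\sum_{t=1}^T\text{reward in round }t\big].
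\]
Under \emph{semi-bandit} feedback the learner sees every value that its policy inspects. Under \emph{bandit} feedback it sees only the reward.

Gatmiry, Kesselheim, Singla, and Wang~\cite{GKSW} proved that bandit feedback suffices for regret $\tO(\poly(n)\sqrt T)$ in Prophet Inequality and Pandora's Box. Here and below, $\tO$ hides powers of $\log(nT)$. The semi-bandit regret of both problems has since been settled~\cite{Liu,Wang}. To our knowledge the bandit bounds of~\cite{GKSW} have not been improved for general distributions, and the only known lower bounds are those that hold even with full feedback. This leaves the following question.
\begin{quote}
\emph{How much more regret must a learner pay if it sees nothing but its reward?}
\end{quote}
We answer it for both problems, up to logarithmic factors that we do not optimize.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
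 & Semi-bandit & Bandit~\cite{GKSW} & Bandit, this paper\\\hline
Prophet Inequality & $\widetilde\Theta(\sqrt T)$~\cite{Wang} & $\tO(n^3\sqrt T)$ & $\widetilde\Theta(\min\{n\sqrt T,T^{2/3}\})$\\
Pandora's Box & $\widetilde\Theta(\sqrt{nT})$~\cite{Liu} & $\tO(n^{5.5}\sqrt T)$ & $\widetilde\Theta(\min\{n\sqrt T,T\})$
\end{tabular}
\end{center}

\subsection{Prophet Inequality under Bandit Feedback}

The distributions are supported on $[0,1]$, and the values arrive in the order $X_1,\ldots,X_n$. A policy is a vector of thresholds $\tau_i\in[0,\infty]$. Its reward is the first $X_i$ with $X_i\ge\tau_i$, or $0$ if there is none. The learner is not told which index was selected.

\begin{Theorem}\label{thm:prophet}
For all $n,T\ge2$, Bandit Prophet Inequality has a polytime algorithm with regret $\tO(\min\{n\sqrt T,T^{2/3}\})$. Every algorithm has regret $\Omega(\min\{n\sqrt T,T^{2/3}\})$ on some instance.
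\end{Theorem}

The two regimes meet at $n=T^{1/6}$. The second comes from a result of independent interest: an $\epsilon$-optimal policy can be found in $\tO(1/\epsilon^2)$ bandit rounds (Theorem~\ref{thm:pac}). Up to logarithms, this is the number of \emph{complete} samples $(X_1,\ldots,X_n)$ needed for the same task~\cite{JKMS}. Thus hiding the index barely affects the number of rounds needed to learn, but it can multiply the regret by $n$.

\subsection{Pandora's Box under Bandit Feedback}

In Weitzman's problem~\cite{Weitzman}, box $i$ contains $X_i\in[0,1]$ and has a known cost $c_i\in[0,1]$. As in~\cite[Section 4]{GKSW}, a policy consists of an order of the boxes and thresholds $\tau_i\in[0,\infty]$, which need not be monotone. On arriving at box $i$, the policy stops if the largest value seen so far (initially $0$) is at least $\tau_i$, and otherwise opens the box. The reward is the largest value seen minus the total cost paid. The learner sees only this difference.

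\begin{Theorem}\label{thm:pandora}
For all $n,T\ge2$, Bandit Pandora's Box has a polytime algorithm with regret $\tO(\min\{n\sqrt T,T\})$. Every algorithm has regret $\Omega(\min\{n\sqrt T,T\})$ on some instance.
\end{Theorem}

In both theorems, polytime means $\poly(n,T)$ arithmetic operations and random draws. The lower bounds allow unlimited computation, and concern learners that play the policies just defined.

\subsection{High-Level Techniques}

From~\cite{GKSW} we keep the outer structure: take about $\sqrt T$ samples of every box, then halve the one-round regret in phases. Their phases refine one threshold, or one pair of boxes, at a time. Ours learn about all boxes together and maintain neither confidence intervals nor order constraints.

\medskip\noindent\textbf{One Unknown per Box.}
Any policy's reward is a common term, plus one term for each box it opens, minus a nonnegative slack whose mean is the policy's one-round regret. For Pandora's Box this is the amortization of Kleinberg, Waggoner, and Weyl~\cite{KWW}. A nonnegative bounded variable with small mean has small variance, so the initial samples already estimate the slack of good policies well. The remaining error is a linear function of the probabilities of opening the boxes, with an unknown coefficient vector $\theta\in\mathbb R^n$. It amounts to a change in the inspection costs, so the corrected model can still be optimized efficiently.

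\medskip\noindent\textbf{Learning the Unknowns.}
The linear model is only approximate, and regression can amplify its error by a power of $n$. We therefore subtract from each observed reward its value simulated on a small fresh sample, much as in doubly robust estimation~\cite{DLL}. The model error then becomes mean-zero noise, although this noise is correlated across policies in an unknown way. We start from a design of small Gaussian width, in the spirit of~\cite{KJKJ,WKJ}, and adapt it to the noise directions that we observe.

\medskip\noindent\textbf{Prophet Inequality for Large $n$.}
The optimal thresholds are determined by the suffix sums $\sum_{j\ge i}\Pr[X_j\ge x]$. We estimate all of these at once by offering threshold $x$ to a random set of boxes and observing whether any box is selected. Polynomial extrapolation removes the interference between boxes.

\medskip\noindent\textbf{Lower Bounds.}
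We hide $\Theta(n)$ independent bits, as in the hypercube lower bound for linear bandits~\cite{LS}. The difficulty is that the learner sees the exact reward, whose distribution reveals more than its mean. For Pandora's Box we mask the cost with continuous values. For Prophet Inequality we pair up perturbations so that they almost cancel under every sensible policy.

\subsection{Further Related Work}

Guo, Huang, Tang, and Zhang~\cite{GHTZ} proved sample complexity $\tO(n/\epsilon^2)$ for both problems, and Jin, Kesselheim, Ma, and Singla~\cite{JKMS} removed the dependence on $n$ for Prophet Inequality. Agarwal, Ghuge, and Nagarajan~\cite{AGN} gave a general semi-bandit algorithm for monotone problems. The optimal semi-bandit rates are due to Liu, Chen, Wang, Luo, and Ratliff~\cite{Liu} for Pandora's Box and to Wang~\cite{Wang} for Prophet Inequality; see~\cite{HG,ZN} for general monotone problems. These algorithms need the values of individual boxes.

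Under bandit feedback, Zhuo, Gupta, and Nagarajan~\cite{ZGN} extend the approach of~\cite{GKSW} to episodic MDPs. For single-item Prophet Inequality with supports of size $A$, their bound is $O(n^3A\sqrt{T\log T})$.

\section{A Linear Model for Both Problems}\label{sec:model}

This section and the next prove the $\tO(n\sqrt T)$ bound for both problems at once.

Let $L=\kappa\log(nT)$ for a large constant $\kappa$. A quantity is \emph{negligible} if it is at most $(nT)^{-c}$, where $c$ can be made any constant by increasing $\kappa$. An event holds \emph{w.h.p.} if its failure probability is negligible. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. The standard tools we use are stated in Appendix~\ref{app:tools}.

In Prophet Inequality we say that a box is \emph{opened} if it is reached. For a policy $\pi$ and values $x\in[0,1]^n$, let $O_\pi(x)$ be the set of opened boxes and $U_\pi(x)$ the reward. Put $p_i(\pi)=\Pr[i\in O_\pi(X)]$ and $\gap(\pi)=\opt-\E U_\pi$.

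\subsection{Decomposing the Reward}

Let $G_i(s)=\E(X_i-s)^+$. For Prophet Inequality, define
\[
V_{n+1}=0,\qquad V_i=V_{i+1}+G_i(V_{i+1}),\qquad \sigma_i=V_{i+1}.
\]
For Pandora's Box, define $\sigma_i=\min\{s\in[0,1]:G_i(s)\le c_i\}$. The optimal policy $\pi^*$ has thresholds $\sigma_i$, and in Pandora's Box it visits the boxes in decreasing order of $\sigma_i$. Let
\[
\mu_i=G_i(\sigma_i),\qquad \psi_i(x)=(x-\sigma_i)^+-\mu_i .
\]
Then $\psi_i(X_i)$ has mean zero, absolute value at most $1$, and variance at most $\mu_i$.

\begin{Lemma}\label{lem:slack}
There are functions $\Phi$ and $\Gamma_\pi\ge0$, with $\Gamma_{\pi^*}\equiv0$, such that for every $\pi$ and $x$,
\[
\textstyle U_\pi(x)=\Phi(x)+\sum_{i\in O_\pi(x)}\psi_i(x_i)-\Gamma_\pi(x).
\]
\end{Lemma}

\begin{proof}
For Prophet Inequality take $\Phi=V_1$. If $J$ is the last opened box, then $\mu_i=V_i-V_{i+1}$ gives
\begin{equation}\label{eq:slackPI}
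\textstyle\Gamma_\pi=\sum_{i<J}(x_i-V_{i+1})^++\big(\max\{x_J,V_{J+1}\}-U_\pi\big).
\end{equation}
All terms are nonnegative, and all vanish for $\pi^*$.

For Pandora's Box take $\Phi=\max_i\min\{x_i,\sigma_i\}$. With $O=O_\pi(x)$ and $\max\emptyset=0$,
\[
\Gamma_\pi=\Big(\Phi+\sum_{i\in O}(x_i-\sigma_i)^+-\max_{i\in O}x_i\Big)+\sum_{i\in O}(c_i-\mu_i).
\]
Both parts are nonnegative, since $x_i=\min\{x_i,\sigma_i\}+(x_i-\sigma_i)^+$ and $\mu_i\le c_i$. The policy $\pi^*$ opens only boxes with $\sigma_i>0$, and for these $\mu_i=c_i$. If $J$ is its last opened box, all earlier values are below $\sigma_J$. When $x_J>\sigma_J$ we have $\Phi=\sigma_J$ and $\max_Ox_i=x_J$. In every other case $\Phi=\max_Ox_i$ and no opened box has $x_i>\sigma_i$. So the first part vanishes too.
\end{proof}

Whether box $i$ is opened does not depend on $x_i$. Hence, under any product distribution with expectation $\E'$ and opening probabilities $p'$,
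\begin{equation}\label{eq:linear}
\textstyle\E'U_\pi=\E'\Phi+\sum_ip'_i(\pi)\,\E'\psi_i-\E'\Gamma_\pi .
\end{equation}
Under the true distribution this gives $\E\Gamma_\pi=\gap(\pi)$.

\medskip\noindent\textbf{Truncation.}
A Pandora policy may pay as much as $n$, so we only play truncated policies. Let $B=5\lceil\log_2T\rceil$. The \emph{head} of $\pi$ is the longest prefix of its order with total cost at most $B$, and $\pi^\circ$ is $\pi$ with all later thresholds set to $0$. In Prophet Inequality the head contains all boxes and $\pi^\circ=\pi$. In both problems,
\[
\textstyle|U_{\pi^\circ}|\le B,\qquad\sum_{i\in\text{head}}\mu_i\le B,\qquad\Gamma_{\pi^\circ}\le1+B+\sum_{i\in\text{head}}(x_i-\sigma_i)^+.
\]
By Bernstein's inequality there is $B'=O(L)$ such that $\overline\Gamma_{\pi^\circ}=\min\{\Gamma_{\pi^\circ},B'\}$ makes $\E[\Gamma_{\pi^\circ}-\overline\Gamma_{\pi^\circ}]$ negligible for every $\pi$.

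\subsection{Initialization}

Set
\[
m=\lceil\sqrt T\,\rceil,\qquad\epsilon=nL^2/m .
\]
If $\epsilon\ge1$, any policy with nonnegative reward has regret at most $T\le\epsilon T=\tO(n\sqrt T)$. So assume $\epsilon<1$.

We can sample $X_i$ in one round, with regret at most $2$, by selecting or opening only box $i$. We draw two independent sets of $m$ samples from every box. From the first set we compute $s_1,\ldots,s_n$, the values of $\sigma_1,\ldots,\sigma_n$ for the empirical distributions. Let
\[
h_i(x)=(x-s_i)^+-(x-\sigma_i)^+ .
\]
The following claim is proved in Appendix~\ref{app:missing}.

\begin{Claim}\label{clm:init}
W.h.p., $\E h_i(X_i)^2\lesssim L/m$ for all $i$. For Pandora's Box, also $G_i(s_i)\le2c_i+O(L/m)$.
\end{Claim}

Let $\tE$ and $\tp$ denote expectations and opening probabilities under the product of the empirical distributions of the second set. Let $\Pi$ be the set of policies with thresholds in $\{0,\frac1T,\frac2T,\ldots,1,\infty\}$. It is closed under truncation, and $\ln|\Pi|\le nL$. Let $\widetilde R(\pi)$ be the empirical reward of $\pi$ after all samples are rounded down to multiples of $1/T$. Rounding does not affect which boxes a policy in $\Pi$ opens, so $|\widetilde R(\pi)-\tE U_\pi|\le1/T$. For $v\in\mathbb R^n$ define
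\[
f_v(\pi)=\widetilde R(\pi)+\ip{\tp(\pi)}{v}.
\]

We can maximize $f_v$ over $\Pi$ in polynomial time, because it is the reward in a known instance where opening box $i$ earns a bonus $v_i$. For Prophet Inequality we use backward induction. For Pandora's Box we use Weitzman's rule with costs $c_i-v_i$, opening boxes of nonpositive cost first. Rounding the resulting thresholds up to the grid does not change their behavior. The resulting policy is optimal for the rounded instance among all randomized adaptive policies. Running $\pi^*$ on the unrounded values is one such policy, so
\begin{equation}\label{eq:oracle}
\textstyle\max_\Pi f_v\ge\tE U_{\pi^*}+\ip{\tp(\pi^*)}{v}-1/T .
\end{equation}

The vector we will learn, and the gap that it defines, are
\[
\theta_i=(\E-\tE)(X_i-s_i)^+,\qquad g(\pi)=\textstyle\max_\Pi f_\theta-f_\theta(\pi).
\]
The first statement below says that it suffices to optimize $f_\theta$.

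\begin{Lemma}\label{lem:model}
W.h.p., the following hold for all $\pi\in\Pi$:
\begin{enumerate}[label=(\roman*)]
\item $\gap(\pi^\circ)\lesssim g(\pi)+\epsilon$.
\item $\sum_{i\notin\mathrm{head}}\tp_i(\pi)\mu_i\lesssim g(\pi)+\epsilon$.
\item $(\tp_i(\pi)-p_i(\pi))^2\le\epsilon$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (iii) follows from Theorem~\ref{thm:product} and a union bound over $\Pi$.

By Claim~\ref{clm:init} and Bernstein's inequality, $|\theta_i+\tE\psi_i|=|(\E-\tE)h_i|\lesssim L/m$. So \eqref{eq:linear} gives $f_\theta(\pi)\le\tE\Phi-\tE\Gamma_\pi+\epsilon$. Together with \eqref{eq:oracle} and $\Gamma_{\pi^*}\equiv0$, it also gives $\max f_\theta\ge\tE\Phi-\epsilon$. Hence $\tE\Gamma_\pi\le g(\pi)+2\epsilon$. Theorem~\ref{thm:product} and a union bound give $\E\overline\Gamma_{\pi^\circ}\le2\tE\overline\Gamma_{\pi^\circ}+O(B'nL/m)$ for all $\pi\in\Pi$. Therefore
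\begin{equation}\label{eq:light}
\gap(\pi^\circ)\lesssim g(\pi^\circ)+\epsilon .
\end{equation}
This finishes the proof for Prophet Inequality.

For Pandora's Box, Claim~\ref{clm:init} and Bernstein's inequality give $\theta_i\le c_i/2+\epsilon/n$. Number the boxes in the order of $\pi$. Let $q_k=\tp_{k+1}(\pi)$, with $q_n=0$, and let $\chi_k=\sum_{i>k}\tp_i(\pi)c_i$. Let $\pi^k$ be $\pi$ cut off after box $k$. In $f_\theta$, this cut loses at most $q_k$ in value and saves $\sum_{i>k}\tp_i(\pi)(c_i-\theta_i)\ge\chi_k/2-\epsilon$. Thus
\begin{equation}\label{eq:cut}
0\le g(\pi^k)\le g(\pi)+q_k-\chi_k/2+\epsilon .
\end{equation}
If boxes $k+1,\ldots,k'$ cost at least $4$ in total, then $\chi_k\ge4q_{k'}$, so $q_{k'}\le(q_k+g(\pi)+\epsilon)/2$.

If the head contains all boxes there is nothing left to prove. Otherwise it contains $\lceil\log_2T\rceil$ consecutive segments, each with cost in $[4,5)$. Its length $k$ then satisfies $q_k\le1/T+g(\pi)+\epsilon$. Now \eqref{eq:cut} bounds both $g(\pi^\circ)$ and $\chi_k$ by $O(g(\pi)+\epsilon)$. The first bound and \eqref{eq:light} give (i). The second gives (ii), since $\mu_i\le c_i$.
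\end{proof}

From now on we fix an initialization for which Claim~\ref{clm:init} and Lemma~\ref{lem:model} hold.

\subsection{Unbiased Measurements via Fresh Samples}

A \emph{batch} consists of $b\le\poly(nT)$ fresh samples from every box. Let $\hE$ and $\widehat p$ refer to the product of its empirical distributions, and let
\[
\widehat\theta_i=(\hE-\tE)(X_i-s_i)^+ .
\]
This is an unbiased but crude estimate of $\theta$, with $\|\widehat\theta-\theta\|_\infty\le1$. The next lemma shows that its error in direction $\tp(\pi)$ nearly equals the batch's error in the reward of $\pi^\circ$, up to a term that does not depend on $\pi$. We can measure the latter error by playing $\pi^\circ$.

\begin{Lemma}\label{lem:batch}
Fix $\pi\in\Pi$ and let $\err(\pi)=\ip{\tp(\pi)}{\widehat\theta-\theta}-(\hE-\E)(U_{\pi^\circ}-\Phi)$. Then $\err(\pi)$ has mean zero, and w.h.p.
\[
|\err(\pi)|\le\tO\Big(\sqrt{(g(\pi)+\epsilon)/b}+1/b\Big).
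\]
\end{Lemma}

\begin{proof}
The mean is zero because $\hE F$ is an unbiased estimate of $\E F$ for every fixed $F$. Since $\widehat\theta_i-\theta_i=\hE\psi_i+(\hE-\E)h_i$, equation \eqref{eq:linear} gives
\[
\err(\pi)=(\hE-\E)\Gamma_{\pi^\circ}+\sum_i\tp_i(\pi)\,(\hE-\E)h_i+\sum_i\big(\tp_i(\pi)-\widehat p_i(\pi^\circ)\big)\,\hE\psi_i .
\]
In the first term, Markov's inequality lets us replace $\Gamma$ by $\overline\Gamma$ at negligible cost. Theorem~\ref{thm:product} and Lemma~\ref{lem:model}(i) then give the bound.

The second term is a sum of independent centered variables of size $O(1/b)$. Its variance is $O(nL/(mb))\le\epsilon/b$, so Bernstein's inequality applies.

For the third term, reveal the samples box by box in the order of $\pi$. The coefficient of $\hE\psi_i$ depends only on earlier boxes. We obtain a martingale with increments at most $1/b$ and predictable variance at most
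\[
\textstyle\frac1b\sum_i\big(\tp_i(\pi)-\widehat p_i(\pi^\circ)\big)^2\mu_i .
\]
In the head, each square is at most $2\epsilon+O(L/b)$ w.h.p., by Lemma~\ref{lem:model}(iii) and Theorem~\ref{thm:product}, and the $\mu_i$ sum to at most $B$. Outside the head, $\widehat p_i(\pi^\circ)=0$ and Lemma~\ref{lem:model}(ii) applies. So the predictable variance is $\tO((g(\pi)+\epsilon)/b+1/b^2)$ w.h.p., and Freedman's inequality finishes the proof.
\end{proof}

\section{Learning the Linear Model}\label{sec:learn}

\subsection{Estimation under Correlated Noise}

We first solve an abstract estimation problem. Let $\Z=-\Z$ be a finite subset of $[-1,1]^n$, and let $\|v\|_\Z=\max_{z\in\Z}\ip zv$. Let $\theta\in[-1,1]^n$ be unknown, and let $1/T\le\delta\le n$.

\begin{Lemma}\label{lem:estimate}
Suppose we have two subroutines:
\begin{itemize}
\item $\mathsf{Max}(v)$ deterministically returns $z(v)\in\Z$ with $\ip{z(v)}v\ge\|v\|_\Z-1/T$.
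\item $\mathsf{Eval}(z_1,\ldots,z_k)$, for $k\le4(n+1)$ points found by $\mathsf{Max}$, uses fresh randomness to return unbiased estimates $Y_j$ of $\ip{z_j}\theta$ and $\widehat\theta$ of $\theta$. Always $\|\widehat\theta-\theta\|_\infty\le1$ and $|Y_j|\le\poly(nT)$. W.h.p., $|Y_j-\ip{z_j}\theta|\le\delta$ for all $j$.
\end{itemize}
Then, in polynomial time and with $O(nL)$ calls to $\mathsf{Eval}$, we can find $\vartheta$ such that $\|\vartheta-\theta\|_\Z\lesssim L\delta$ w.h.p.
\end{Lemma}

The errors within one call of $\mathsf{Eval}$ may be arbitrarily correlated. For a positive semidefinite matrix $C$, write $\|v\|_C^2=v^\top Cv$ and define the \emph{width}
\[
w(C)=\E_{\xi\sim N(0,C)}\|\xi\|_\Z .
\]
By Jensen's inequality, $C\preceq C'$ implies $w(C)\le w(C')$. For a distribution $\rho$ on $\Z$, let $\Sigma(\rho)=\E_{z\sim\rho}zz^\top$. Put $\lambda=\delta^2/n$.

\begin{Claim}\label{clm:fit}
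Given $\rho$ explicitly, one call to $\mathsf{Eval}$ yields an unbiased estimate $u=\mathsf{Fit}(\rho)$ of $\theta$, always bounded by $\poly(nT)$, such that $\|u-\theta\|^2_{\Sigma(\rho)+\lambda I}\le10\delta^2$ w.h.p.
\end{Claim}

\begin{proof}
Apply Theorem~\ref{thm:bss} to the vectors $\sqrt{\rho(z)}\,(z,1)\in\mathbb R^{n+1}$. We get at most $4(n+1)$ points $z_j$ and weights $\alpha_j\ge0$ with $\sum\alpha_jz_jz_j^\top\succeq\Sigma(\rho)$ and $\sum\alpha_j\le9$. Call $\mathsf{Eval}$ on these points, and let $u$ minimize
\[
\textstyle\sum_j\alpha_j(\ip{z_j}u-Y_j)^2+\lambda\|u-\widehat\theta\|_2^2 .
\]
The minimizer is linear in the data and equals $\theta$ on exact data, so it is unbiased. Least squares is an orthogonal projection, so
\[
\textstyle\|u-\theta\|^2_{\Sigma(\rho)+\lambda I}\le\sum_j\alpha_j(Y_j-\ip{z_j}\theta)^2+\lambda\|\widehat\theta-\theta\|_2^2 .
\]
The right side is always polynomially bounded, and w.h.p.\ it is at most $10\delta^2$.
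\end{proof}

\begin{algorithm}[ht]
\caption{Estimation Algorithm}\label{alg:estimate}
Let $K=\lceil n/\lambda\rceil$ and $A_0=\lambda I$.\\
\For{$k=1\to K$}{Draw $\xi_k\sim N(0,A_{k-1}^{-1})$. Let $z_k=z(\xi_k)$ and $A_k=A_{k-1}+z_kz_k^\top/K$.}
Let $\rho_0$ be uniform on $z_1,\ldots,z_K$. Let $A=A_K$ and $C_0=800\delta^2A^{-1}$.\\
\For{$j=1\to n$}{
Let $\rho_j'$ be the empirical distribution of $\lceil n^2L/\lambda^2\rceil$ draws of $z(\xi)$, $\xi\sim N(0,C_{j-1})$.\\
Call $\mathsf{Fit}$ three times on $\rho_j=(\rho_0+\rho_j')/2$, obtaining $u_j,u_j',u_j''$.\\
Let $d_j=u_j'-u_j''$ and $C_j=C_{j-1}+d_jd_j^\top$.}
\KwOut{$\bar u=\frac1n\sum_ju_j$}
\end{algorithm}

\noindent\textbf{Proof Overview of Lemma~\ref{lem:estimate}.}
In Algorithm~\ref{alg:estimate}, the differences $d_j$ are pure noise, and $C_j$ records their directions. We show that $C_0$ has width $\tO(n\delta)$ and that each step adds only $O(\delta)$. We then show that $C_n$ also dominates the noise in the $u_j$. Dividing by $n$ gives error $\tO(\delta)$.

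The first claim uses the potential argument from the Bayesian analysis of Thompson sampling~\cite{RVR}.

\begin{Claim}\label{clm:start}
$\E\,w(C_0)\lesssim n\delta\sqrt L$.
\end{Claim}

\begin{proof}
Let $x_k=\|z_k\|^2_{A_{k-1}^{-1}}/K$. Then $x_k\le1$ and $\det A_k=(1+x_k)\det A_{k-1}$, so
\[
\textstyle\sum_kx_k\le2\ln(\det A/\det A_0)\le2n\ln(1+1/\lambda)\lesssim nL .
\]
Since $\E\|\xi_k\|^2_{A_{k-1}}=n$, Cauchy--Schwarz gives, for every $k$,
\[
\E\,w(A^{-1})\le\E\,w(A_{k-1}^{-1})\le\E\ip{z_k}{\xi_k}+1/T\le\sqrt{nK\,\E x_k}+1/T .
\]
Some $k$ has $K\,\E x_k\lesssim nL$, and $w(C_0)=\sqrt{800}\,\delta\,w(A^{-1})$.
\end{proof}

\begin{Claim}\label{clm:step}
W.h.p., $\|d_j\|^2_{C_0^{-1}}\le1/10$ and $w(C_j)\le w(C_{j-1})+10\delta$ for all $j$.
\end{Claim}

\begin{proof}
Let $\xi\sim N(0,C_{j-1})$ and $Q=\E_\xi\,z(\xi)z(\xi)^\top$. W.h.p.\ every entry of $\Sigma(\rho_j')-Q$ is at most $\lambda/n$ in absolute value. Then $2(\Sigma(\rho_j)+\lambda I)\succeq A+Q$, and Claim~\ref{clm:fit} gives
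\[
\|d_j\|_A^2+\|d_j\|_Q^2\le80\delta^2 .
\]
This proves the first bound, and shows that $a:=\|d_j\|^2_{C_{j-1}^{-1}}\le1/10$.

Fix $d=d_j$ and let $\gamma\sim N(0,1)$ be independent of $\xi$, so that $\xi+\gamma d\sim N(0,C_j)$. By the guarantee of $\mathsf{Max}$,
\[
\|\xi+\gamma d\|_\Z\le\|\xi\|_\Z+\gamma\ip{z(\xi+\gamma d)}d+1/T .
\]
For fixed $\gamma$, the likelihood ratio of $N(\gamma d,C_{j-1})$ to $N(0,C_{j-1})$ has second moment $e^{a\gamma^2}$. By Cauchy--Schwarz, $|\E_\xi\ip{z(\xi+\gamma d)}d|\le e^{a\gamma^2/2}\|d\|_Q$. Finally, $\E|\gamma|e^{a\gamma^2/2}=\sqrt{2/\pi}/(1-a)\le1$. So the width grows by at most $\sqrt{80}\,\delta+1/T\le10\delta$.
\end{proof}

For the analysis, let $u_j'''$ be a fourth independent output of $\mathsf{Fit}(\rho_j)$, and let $e_j=u_j-u_j'''$. The next claim uses the trace method of Ahlswede and Winter~\cite{AW}.

\begin{Claim}\label{clm:dominate}
W.h.p., $\sum_je_je_j^\top\preceq L\,C_n$.
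\end{Claim}

\begin{proof}
Let $P_j=C_0^{-1/2}d_jd_j^\top C_0^{-1/2}$, and define $P_j'$ in the same way from $e_j$. Replace either matrix by $0$ if its norm exceeds $1/10$. Given $\rho_j$ and all earlier steps, $d_j$ and $e_j$ have the same law. In particular, w.h.p.\ no replacement occurs, by Claim~\ref{clm:step}.

For $W_j=P_j'-2P_j$ we have $\|W_j\|\le1$ and $W_j^2\preceq2P_j'^2+8P_j^2\preceq\frac15P_j'+\frac45P_j$. Hence the conditional expectation of $e^{W_j}\preceq I+W_j+W_j^2$ is at most $I$. The Golden--Thompson inequality $\operatorname{tr}e^{S+W}\le\operatorname{tr}(e^Se^W)$ and induction give $\E\operatorname{tr}\exp(\sum_jW_j)\le n$. So $\sum_jW_j\preceq LI$ with probability at least $1-ne^{-L}$. When no replacement occurs, this says that $\sum e_je_j^\top\preceq2\sum d_jd_j^\top+LC_0\preceq LC_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
The designs $\rho_j$ do not depend on any $u_j$ or $u_j'''$. Given all the designs, these vectors are therefore independent with mean $\theta$, and the $e_j$ are independent and symmetric. Let $\gamma_j$ be independent standard Gaussians. Applying Jensen's inequality to the $u_j'''$ and then to the $|\gamma_j|$,
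\[
n\,\E\|\bar u-\theta\|_\Z\le\E\Big\|\sum_je_j\Big\|_\Z\le\sqrt{\tfrac\pi2}\,\E\Big\|\sum_j\gamma_je_j\Big\|_\Z=\sqrt{\tfrac\pi2}\,\E\,w\Big(\sum_je_je_j^\top\Big).
\]
By Claims~\ref{clm:start}--\ref{clm:dominate}, this is $O(nL\delta)$. The failure events contribute negligibly because the $e_j$ are polynomially bounded.

Thus $\|\bar u-\theta\|_\Z\le r$ with probability at least $3/4$, for some known $r=O(L\delta)$. Run the algorithm $\lceil L\rceil$ times. W.h.p.\ more than half of the outputs are within $r$ of $\theta$. Return an output whose distance to more than half of the outputs, as computed by $\mathsf{Max}$, is at most $2r$. Such an output exists, and it is within $3r+1/T$ of $\theta$.
\end{proof}

\subsection{Putting Everything Together}

\begin{Theorem}\label{thm:sqrt}
Both problems have polytime bandit algorithms with regret $\tO(n\sqrt T)$.
\end{Theorem}

\begin{proof}
After the initialization we run phases with parameters $\Delta=4n,2n,n,\ldots$, as long as $\Delta\ge\epsilon$. A phase starts with an estimate $\vartheta$. Let $\pi_0$ maximize $f_\vartheta$, and let $\widehat g(\pi)=f_\vartheta(\pi_0)-f_\vartheta(\pi)$. We maintain the invariant
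\begin{equation}\label{eq:invariant}
|\widehat g(\pi)-g(\pi)|\le\Delta/2+g(\pi)/8\qquad\text{for all }\pi\in\Pi .
\end{equation}
It holds initially with $\vartheta=0$, since $\|\theta\|_1\le n$. In each phase we apply Lemma~\ref{lem:estimate} to
\[
\Z=\big\{\pm a_\pi\big(\tp(\pi)-\tp(\pi_0)\big):\pi\in\Pi\big\},\qquad a_\pi=\frac{\Delta}{\Delta+\widehat g(\pi)} .
\]
This is a form of inverse-gap weighting~\cite{ZFLM}; the same weights appear in~\cite{Wang}. We choose $\delta=\Theta(\Delta/L)$ so that the new estimate satisfies $\|\vartheta'-\theta\|_\Z\le\Delta/16$. By \eqref{eq:invariant},
\begin{equation}\label{eq:weights}
a_\pi\,(g(\pi)+\epsilon)\lesssim\Delta\qquad\text{and}\qquad g(\pi_0)\le\Delta .
\end{equation}

\noindent\emph{Implementing $\mathsf{Max}$.}
Given $v$ and $t>0$, put $v'=\vartheta+\Delta v/t$. Then $a_\pi\ip{\tp(\pi)-\tp(\pi_0)}v\ge t$ if and only if $f_{v'}(\pi)-f_{v'}(\pi_0)\ge\Delta$. So maximizing $f_{v'}$ finds such a policy if one exists. We run a binary search over $t\in[1/T,\|v\|_1]$ for both $v$ and $-v$, and return $0\in\Z$ if no test succeeds. Each returned point comes with its policy.

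\medskip\noindent\emph{Implementing $\mathsf{Eval}$.}
Let $b=\lceil L^c/\Delta\rceil$ and $N=\lceil L^c/\Delta^2\rceil$ for a large constant $c$. Draw one batch of size $b$, shared by all points of the call, and compute $\widehat\theta$. For a point $z=a_\pi(\tp(\pi)-\tp(\pi_0))$, play each of $\pi^\circ$ and $\pi_0^\circ$ for $\lceil a_\pi N\rceil$ rounds. Let $y$ and $y_0$ be the average rewards, and return
\[
Y=\ip z{\widehat\theta}+a_\pi\big(y-\hE U_{\pi^\circ}\big)-a_\pi\big(y_0-\hE U_{\pi_0^\circ}\big).
\]
For the point $-z$ return $-Y$. The empirical expectations are computed by dynamic programming. Since $\Phi$ cancels,
\[
Y-\ip z\theta=a_\pi\big(\err(\pi)-\err(\pi_0)\big)+a_\pi\big(y-\E U_{\pi^\circ}\big)-a_\pi\big(y_0-\E U_{\pi_0^\circ}\big).
\]
This has mean zero. By Lemma~\ref{lem:batch}, \eqref{eq:weights}, and Bernstein's inequality, w.h.p.\ its absolute value is $\tO(\sqrt{\Delta/b}+1/b+1/\sqrt N)$. That is at most $\delta$ when $c$ is large enough.

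\medskip\noindent\emph{The invariant.}
Let $e(\pi)=\ip{\tp(\pi)-\tp(\pi_0)}{\vartheta'-\theta}$. Then
\[
|e(\pi)|\le(\Delta+\widehat g(\pi))/16\le(\Delta+g(\pi))/8 .
\]
Up to an additive constant, $f_{\vartheta'}$ equals $e-g$, whose maximum lies in $[-\Delta/8,\Delta/8]$. So the new estimated gap differs from $g(\pi)$ by at most $\Delta/4+g(\pi)/8$. This is \eqref{eq:invariant} for $\Delta/2$.

\medskip\noindent\emph{The regret.}
Every policy played has gap at most $B+1$. By Lemma~\ref{lem:model}(i) and \eqref{eq:weights}, the plays for one point have regret $\tO(1+1/\Delta)$. A batch has regret at most $2nb$. So a call to $\mathsf{Eval}$ costs $\tO(n+n/\Delta)$, and a phase costs $\tO(n^2+n^2/\Delta)$. After the last phase we play the final $\pi_0^\circ$, which has gap $O(\epsilon)$. If the $T$ rounds end earlier, the regret is only smaller. Including the initialization and the negligible failure events, the total is
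\[
\tO\big(nm+n^2/\epsilon+\epsilon T\big)=\tO(n\sqrt T).\qedhere
\]
\end{proof}

In Pandora's Box, opening nothing has regret at most $T$. This completes the upper bound in Theorem~\ref{thm:pandora}.

\section{Prophet Inequality for Large $n$}\label{sec:large}

\begin{Theorem}\label{thm:pac}
For Bandit Prophet Inequality and an integer $2\le M\le T$, a polytime algorithm plays $\tO(M^2)$ rounds and w.h.p.\ outputs a policy with gap at most $13/M$.
\end{Theorem}

Take $M=\lceil T^{1/3}\rceil$ and play the output in the remaining rounds. The regret is $\tO(T^{2/3})$. Together with Theorem~\ref{thm:sqrt}, this gives the upper bound in Theorem~\ref{thm:prophet}.

In this section $\epsilon=1/M$. We round all values down to multiples of $\epsilon$, which lowers $\opt$ by at most $\epsilon$. Our finite thresholds are multiples of $\epsilon$, so rounding changes no decision. The symbols $G_i$ and $V_i$ now refer to the rounded instance. For each \emph{level} $l\in[M]$, let
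\[
\textstyle q_{jl}=\Pr[X_j\ge l\epsilon],\qquad S_l(i)=\sum_{j\ge i}q_{jl}.
\]
Note that $G_j(k\epsilon)=\epsilon\sum_{l>k}q_{jl}$. It suffices to solve the recursion for $V$ approximately, in the following cumulative sense. The claim holds for every instance.

\begin{Claim}\label{clm:stable}
Let $v_{n+1}=0$ and $H_i=\sum_{j\ge i}G_j(v_{j+1})$. If $|v_i-H_i|\le\eta$ for all $i$, then $|v_i-V_i|\le2\eta$ for all $i$.
\end{Claim}

\begin{proof}
Since $G_i$ is nonincreasing, $H_i-\eta\le(H_{i+1}-\eta)+G_i(H_{i+1}-\eta)$. Since $y+G_i(y)$ is nondecreasing in $y$, backward induction gives $H_i-\eta\le V_i$. Symmetrically, $H_i+\eta\ge V_i$.
\end{proof}

\subsection{Estimating All Suffix Sums at Once}

To \emph{probe} a set $J$ at level $l$ and rate $\beta$, independently give each box of $J$ threshold $l\epsilon$ with probability $\beta$, and give all other boxes threshold $\infty$. Let $Y$ indicate that the reward is positive. Then $\E Y=1-\prod_{j\in J}(1-\beta q_{jl})$. Put $K=4\ln M+1$ and $\Lambda=4K$.

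\begin{Lemma}\label{lem:probe}
Fix a level $l$. In $\tO(1)$ rounds we can find $r_l$ such that, w.h.p.:
\begin{enumerate}[label=(\roman*)]
\item Every $i$ with $S_l(i)\le K$ satisfies $i\ge r_l$.
\item Each further round gives estimates of $S_l(i)$ for all $i\ge r_l$, with absolute value $\tO(1)$ and negligible bias.
\end{enumerate}
\end{Lemma}

\begin{proof}
Probe $\{i,\ldots,n\}$ at rate $1/(2K)$. Then $\Pr[Y=0]\ge1/2$ if $S_l(i)\le K$, and $\Pr[Y=0]\le e^{-2}$ if $S_l(i)\ge\Lambda$. We can distinguish these cases w.h.p.\ in $O(L)$ rounds. Binary search therefore finds $r_l$ such that $S_l(r_l)\le\Lambda$, and either $r_l=1$ or $S_l(r_l-1)>K$. This gives (i).

Next we estimate $\sum_{j\in J}q_{jl}$ for a given $J\subseteq\{r_l,\ldots,n\}$, by Richardson extrapolation. Probing $J$ at rate $\beta/\Lambda$ gives
\[
\textstyle\E Y/\beta=\sum_{k\ge1}(-\beta)^{k-1}E_k,
\]
where $E_k$ is the $k$th elementary symmetric polynomial in the numbers $q_{jl}/\Lambda$. These numbers sum to at most $1$, so $E_k\le1/k!$. Let $d=\lceil L\rceil$ and $\beta_a=a^2/d^2$ for $a\in[d]$. Every polynomial $P$ of degree less than $d$ satisfies $P(0)=\sum_aw_aP(\beta_a)$, where
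\[
w_a=\prod_{a'\ne a}\frac{a'^2}{a'^2-a^2},\qquad|w_a|=\frac{2\,(d!)^2}{(d-a)!\,(d+a)!}\le2 .
\]
Choose $a$ uniformly, probe at rate $\beta_a/\Lambda$, and let $Y'=\Lambda d\,w_aY/\beta_a$. Then $|Y'|\le2\Lambda d^3$. Its mean differs from $\Lambda E_1=\sum_{j\in J}q_{jl}$ by at most $2\Lambda d\sum_{k>d}1/k!$, which is negligible.

Finally, we choose $J$ so that one probe serves all suffixes. We use the dyadic decomposition familiar from continual counting~\cite{DNPR}. Let $D=\lfloor\log_2n\rfloor$. For each scale $t\in\{0,\ldots,D\}$, split the boxes into blocks of length $2^t$, starting from box $n$. Every suffix is a disjoint union of blocks, at most one from each scale. Choose $t$ uniformly, and give each block $I$ of this scale an independent uniform sign $\chi_I$. Let $J$ consist of the boxes $j\ge r_l$ in positive blocks.

The estimate of $S_l(i)$ is $2(D+1)\chi_IY'$ if the decomposition of $\{i,\ldots,n\}$ has a block $I$ of scale $t$, and $0$ otherwise. For this block, $\E[2\chi_I\sum_{j\in J}q_{jl}]=\sum_{j\in I}q_{jl}$. Averaging over $t$ proves (ii).
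\end{proof}

\subsection{Solving the Recursion}

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
For each level, find $r_l$ and form two independent estimates $\widehat S_l(\cdot)$ and $\widehat S_l'(\cdot)$. Each averages $N=\lceil ML^c\rceil$ rounds of Lemma~\ref{lem:probe}, for a large constant $c$. This takes $\tO(M^2)$ rounds in total. A single estimate is accurate only to about $\sqrt\epsilon$, but the errors will cancel across levels.

Set $v_{n+1}=0$, and for $i=n,\ldots,1$ compute
\begin{align*}
\widehat H_i&=\epsilon\sum_{l:\,l\epsilon>v_{i+1}}\widehat S_l(i)+\epsilon\sum_{l:\,l\epsilon\le v_{i+1}}\widehat S_l'(t_l),\qquad\text{where }t_l=\max\{j:v_j\ge l\epsilon\},\\
v_i&=\min\big\{1,\ \max\{v_{i+1},\ \epsilon\lceil\widehat H_i/\epsilon\rceil+\epsilon\}\big\}.
\end{align*}
With the true suffix sums in place of the estimates, the first line equals $H_i=\sum_{j\ge i}G_j(v_{j+1})$.

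\medskip\noindent\emph{Concentration.}
Call an estimate at level $l$ \emph{valid} if its argument is at least $r_l$. Set invalid estimates to $0$, and leave them out when summing errors. For fixed $i$ and $v_{i+1}$, the error in the first sum consists, up to negligible bias, of at most $MN$ independent centered terms of size $\tO(\epsilon/N)$. So it is $\tO(\epsilon\sqrt{M/N})\le\epsilon/4$ w.h.p. We take a union bound over the $n(M+1)$ choices of $i$ and $v_{i+1}$.

The index $t_l$, and whether it exists, is determined by the estimates $\widehat S$ and by the $\widehat S'_{l'}$ with $l'<l$. So the centered errors in the second sum form a martingale when taken in order of level, and the same bound holds for all its partial sums. Hence, w.h.p., $|\widehat H_i-H_i|\le\epsilon$ whenever all estimates in $\widehat H_i$ are valid.

\medskip\noindent\emph{Validity.}
We prove by backward induction that all estimates in $\widehat H_i$ are valid and that
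\begin{equation}\label{eq:sandwich}
H_i\le v_i\le H_i+3\epsilon .
\end{equation}
Take a level with $l\epsilon>v_{i+1}$. For $j>i$ we have $l\epsilon-v_{j+1}\ge\epsilon$, so \eqref{eq:sandwich} gives $l\epsilon-H_{j+1}\le4(l\epsilon-v_{j+1})$. Also $G_j(v_{j+1})\ge q_{jl}(l\epsilon-v_{j+1})$. Therefore $l\epsilon-H_j\le(1-q_{jl}/4)(l\epsilon-H_{j+1})$. Multiplying over $j>i$,
\[
\epsilon\le l\epsilon-H_{i+1}\le e^{-S_l(i+1)/4}.
\]
Thus $S_l(i)\le K$, and so $i\ge r_l$. For each of the other levels, this argument at step $t_l$ gave $t_l\ge r_l$. It follows that $|\widehat H_i-H_i|\le\epsilon$. Together with $H_{i+1}\le H_i\le v_{i+1}+G_i(v_{i+1})\le1$, this proves \eqref{eq:sandwich}.

\medskip\noindent\emph{The policy.}
By Claim~\ref{clm:stable}, $|v_i-V_i|\le6\epsilon$. Output the thresholds $\tau_i=(v_{i+1}-6\epsilon)^+$, which lie in $[V_{i+1}-12\epsilon,V_{i+1}]$. This policy always selects a value, and it never rejects a value above $V_{i+1}$. Its slack \eqref{eq:slackPI} is therefore $(V_{J+1}-x_J)^+\le12\epsilon$. Rounding costs another $\epsilon$.
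\end{proof}

\begin{Remark}
The introduction of~\cite{GKSW} leaves all $n$ thresholds free, as we do, while their Section~3 fixes $\tau_n=0$. Only our probes violate this restriction, and they can be emulated as follows.

First take $m_0=\tO(M^2)$ samples of $X_n$. They give $\widehat H_n$ to within $\epsilon/10$, and hence $v_n\ge\E X_n$. Run the rest of the algorithm on the boxes $j<n$ and the levels $l\epsilon>v_n$, adding $\widehat H_n$ to every $\widehat H_i$. At these levels $\varphi_l:=\Pr[X_n<l\epsilon]\ge l\epsilon-v_n$, by Markov's inequality. Hence $\sum_l\varphi_l^{-1}\le M(1+\ln M)$ and $\sum_l\varphi_l^{-1/2}\le2M$. The samples give estimates $\widehat\varphi_l$ with relative error $O(\sqrt{L/(m_0\varphi_l)})$.

To emulate $1-Y$, play the same thresholds $r=\lceil1/\widehat\varphi_l\rceil$ times, count the rewards below $l\epsilon$, and divide by $r\widehat\varphi_l$. The result has the correct mean times $\varphi_l/\widehat\varphi_l$, and capping it at $O(L)$ adds negligible bias. The random signs cancel additive constants, so the mean of each suffix estimate is multiplied by the same factor. This moves $\widehat H_i$ by $O(\epsilon\Lambda M\sqrt{L/m_0})\le\epsilon/10$, and the number of rounds grows only by logarithmic factors.
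\end{Remark}

\section{Lower Bounds}\label{sec:lower}

Both proofs use Assouad's method. Consider instances indexed by a uniformly random $\omega\in\{\pm1\}^k$, and let $\omega^j$ be $\omega$ with coordinate $j$ flipped. Let $\nu_{\omega,\pi}$ be the law of the reward of $\pi$, and define
\[
\textstyle I_\omega(\pi)=\sum_j\mathrm{KL}(\nu_{\omega,\pi}\,\|\,\nu_{\omega^j,\pi}).
\]
We will bound $\mathrm{KL}(\nu\|\nu')$ by $\chi^2(\nu\|\nu')=\int(\nu-\nu')^2/\nu'$. Let $\pi_t$ be the policy played in round $t$.

\begin{Claim}\label{clm:assouad}
Suppose $\E\sum_tI_\omega(\pi_t)\le k/8$. For each $j$, let $\widehat\omega_j$ be a guess computed from the history and from fresh randomness whose law does not depend on $\omega_j$. Then the expected number of wrong guesses is at least $3k/8$.
\end{Claim}

\begin{proof}
Let $\mathrm{TV}_j$ be the total variation distance between the histories under $\omega$ and $\omega^j$, averaged over $\omega$. The chain rule, Pinsker's inequality, and concavity give $\frac1k\sum_j\mathrm{TV}_j\le\big(\frac1{2k}\E\sum_tI_\omega(\pi_t)\big)^{1/2}\le\frac14$. Guess $j$ is wrong with probability at least $(1-\mathrm{TV}_j)/2$.
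\end{proof}

\subsection{$\Omega(\min\{n\sqrt T,T^{2/3}\})$ Lower Bound for Prophet Inequality}

For $n\le3$ the bound is the $\Omega(\sqrt T)$ bound of~\cite[Section 5.1]{GKSW}. For $n\ge4$, set
\[
k=\min\big\{\lfloor(n-1)/3\rfloor,\lfloor T^{1/6}\rfloor\big\},\qquad q=\frac1{12k},\qquad\eta=\frac{c_0k}{\sqrt T},
\]
where $c_0\le1/48$ is a small constant. Since $k^3\le\sqrt T$, we have $\eta\le q/4$.

\medskip\noindent\textbf{The Instance.}
There are $k$ blocks of three boxes $\mathsf A_j,\mathsf B_j,\mathsf C_j$, in this order. They are followed by a box that always contains $1/4$, and then by boxes that always contain $0$. Each box in a block contains $0$ with probability $1-q$. The remaining mass is placed as follows:
\begin{itemize}
\item $\mathsf C_j$ is $1$ with probability $q/2+\omega_j\eta$, and $3/4$ with probability $q/2-\omega_j\eta$.
\item $\mathsf A_j$ is defined in the same way, with $-(1-q)\omega_j\eta$ in place of $\omega_j\eta$.
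\item $\mathsf B_j$ is $a_j$ with probability $q$, where $a_j$ is the optimal value from $\mathsf C_j$ onward when $\eta=0$.
\end{itemize}
The $a_j$ are defined by backward recursion. All optimal thresholds in the blocks lie in $[1/4,1/2]$.

Call a policy \emph{reckless} if it has threshold $0$ somewhere in the blocks. Call block $j$ \emph{clean} if the thresholds of $\mathsf A_j$ and $\mathsf C_j$ are at most $3/4$. By \eqref{eq:slackPI}, each wrong decision about a value $x_i$ costs $|x_i-V_{i+1}|$. With probability at least $3/4$ all boxes in the blocks contain $0$, so a reckless policy has gap at least $3/16$. Any other policy reaches each of these boxes with probability at least $3/4$. If it has $r$ unclean blocks, its gap is $\Omega(r/k)$, because it rejects the value $3/4$ in each of them.

Consider a clean block of a policy that is not reckless, and let $b_j\in\{0,1\}$ indicate that $\mathsf B_j$ accepts $a_j$. Given that the block is entered, the part of the probability of selecting $1$ there that depends on $\omega_j$ is
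\begin{equation}\label{eq:cancel}
-(1-q)\omega_j\eta+(1-q)(1-qb_j)\omega_j\eta=-q(1-q)b_j\omega_j\eta .
\end{equation}
For the value $3/4$ the sign is reversed. The probabilities of selecting $a_j$ and of leaving the block do not depend on $\omega_j\eta$.

\begin{Claim}\label{clm:loss}
Let $\widehat\omega_j=1$ if $\pi$ rejects $a_j$ at $\mathsf B_j$, and $\widehat\omega_j=-1$ otherwise. Then $\gap(\pi)\gtrsim\frac\eta k\,|\{j:\widehat\omega_j\ne\omega_j\}|$.
\end{Claim}

\begin{proof}
This is clear for reckless policies. The optimal policies, both for $\omega$ and for $\eta=0$, are not reckless and have only clean blocks. By \eqref{eq:cancel}, the optimal value from block $j+1$ onward differs between these two instances by at most $kq\eta/4=\eta/48$. So the optimal threshold at $\mathsf B_j$ is within $\eta/48$ of $a_j+\omega_j\eta/4$. Each wrong guess therefore adds at least $\frac34\cdot q\cdot\frac\eta5$ to the gap.
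\end{proof}

\begin{Claim}\label{clm:info}
For every $\pi$ and $\omega$, we have $I_\omega(\pi)\lesssim\eta^2/k+\eta^2k\cdot\gap(\pi)$.
\end{Claim}

\begin{proof}
Call a box \emph{live} if no earlier box has threshold $0$. Live boxes in the blocks are reached with probability at least $3/4$, and boxes that are not live are never reached. For $y\in\{3/4,1\}$, let $J_y$ be the set of blocks in which $\mathsf A_j$ or $\mathsf C_j$ is live and accepts $y$. For other rewards $y$, let $J_y=\emptyset$. Under every sign vector, reward $y$ has probability $\Omega(|J_y|/k)$.

Flipping $\omega_j$ multiplies the probability of reaching any box by $1\pm O(\eta)$. It also moves $O(\eta)$ mass between $3/4$ and $1$ in $\mathsf A_j$ and $\mathsf C_j$. Hence
\[
|\nu_{\omega,\pi}(y)-\nu_{\omega^j,\pi}(y)|\lesssim\eta\,\nu_{\omega^j,\pi}(y)+\eta\,\mathbf 1[j\in J_y],
\]
and so
\begin{equation}\label{eq:chi}
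\chi^2(\nu_{\omega,\pi}\|\nu_{\omega^j,\pi})\lesssim\eta^2+\eta^2\sum_{y:\,j\in J_y}\frac k{|J_y|}.
\end{equation}
Summing over $j$ gives $I_\omega(\pi)\lesssim\eta^2k$. This proves the claim if $\pi$ is reckless or has $r>k/2$ unclean blocks, since its gap is then $\Omega(1)$.

Otherwise $|J_{3/4}|,|J_1|\ge k/2$, so both rewards have probability $\Omega(1)$. By \eqref{eq:chi}, an unclean block contributes $O(\eta^2)$. By \eqref{eq:cancel}, flipping a clean block only moves $O(q\eta)$ mass between these two rewards, so it contributes $O(q^2\eta^2)$. The total is $O(\eta^2r+\eta^2/k)$, and $r\lesssim k\cdot\gap(\pi)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:prophet}]
Since $k\sqrt T\gtrsim\min\{n\sqrt T,T^{2/3}\}$, we may assume that the regret, averaged over $\omega$, is at most $k\sqrt T$. By Claim~\ref{clm:info},
\[
\textstyle\E\sum_tI_\omega(\pi_t)\lesssim\eta^2\big(T/k+k^2\sqrt T\big)\le2c_0^2k .
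\]
For small $c_0$, Claim~\ref{clm:assouad} applies. By Claim~\ref{clm:loss}, every round then has expected gap $\Omega(\eta)$. So the regret is $\Omega(\eta T)=\Omega(k\sqrt T)$.
\end{proof}

\subsection{$\Omega(\min\{n\sqrt T,T\})$ Lower Bound for Pandora's Box}

\noindent\textbf{The Instance.}
Let $\omega\in\{\pm1\}^n$, $q=1/(4n)$, and $\eta=\min\{1/2,\ n/(34\sqrt T)\}$. Every box costs $c=3q/4$. Box $i$ contains $0$ with probability $1-q$. Otherwise its value has density
\[
2\big(1+\omega_i\eta\operatorname{sign}(x-3/4)\big)\le3\qquad\text{on }[1/2,1].
\]
Thus $\E X_i-c=\omega_iq\eta/8$.

\begin{Claim}\label{clm:infoPB}
For every $\pi$ and $\omega$, we have $I_\omega(\pi)\le144\eta^2/n$.
\end{Claim}

\begin{proof}
Let $S$ be the set of all nonzero boxes. Its law does not depend on $\omega$. We reveal $|S|$ along with the reward, which can only increase the divergence. Whether some box of $S$ is opened is determined by $S$. If none is, the reward is a fixed nonpositive number, and these outcomes contribute nothing. Otherwise the reward lies in $(0,1]$.

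In the latter case, we claim that given $S$ the reward has density at most $3|S|$. Fix $j\in S$ and all values other than $X_j$. Consider the values $x$ of $X_j$ for which box $j$ is opened and holds the largest value seen. For these, the reward is $x$ minus the cost paid. Raising $x$ can only make the policy stop earlier, so raising $x$ by $t$ raises the reward by at least $t$. The preimage of a set of rewards therefore has no larger Lebesgue measure than the set itself. So box $j$ contributes density at most $3$, and summing over $j\in S$ proves the density bound.

Let $\phi_k(u)$ be the joint density of reward $u\in(0,1]$ and the event $|S|=k$. Let $\phi_{k,i}(u)$ be the part of it with $i\in S$. Then
\[
\sum_i\phi_{k,i}=k\phi_k\qquad\text{and}\qquad\phi_{k,i}\le3k\cdot\frac kn\Pr[|S|=k].
\]
Flipping $\omega_i$ affects only the part $\phi_{k,i}$. It multiplies that part by a factor which is at least $1/3$ and within $4\eta$ of $1$. Therefore
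\[
I_\omega(\pi)\le\sum_k\int_0^1\sum_i\frac{(4\eta\,\phi_{k,i})^2}{\phi_k/3}\,du\le48\eta^2\sum_k\frac{3k^3}n\Pr[|S|=k]=\frac{144\eta^2}n\,\E|S|^3 .
\]
Finally, $|S|$ is binomial with mean $1/4$, so $\E|S|^3\le\frac1{64}+\frac3{16}+\frac14<1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pandora}]
We have $144\eta^2T/n\le n/8$, so Claim~\ref{clm:assouad} applies with $k=n$. Fix a round, let $O$ be the set of boxes opened in it, and guess $\widehat\omega_i=1$ exactly when $i\in O$. This guess depends only on the history and on the current values of the other boxes. Hence $\E\sum_{i\in O}\omega_i=\frac12\E\sum_i\omega_i\widehat\omega_i\le n/8$. The reward is at most $\sum_{i\in O}(X_i-c)$, so its expectation is at most $\frac{q\eta}8\cdot\frac n8$.

Now consider the policy that opens the boxes with $\omega_i=1$ until it finds a nonzero value. Its reward equals $\sum_{i\in O}(X_i-c)$, and it opens each such box with probability at least $3/4$. So $\E\,\opt\ge\frac{q\eta}8\cdot\frac{3n}8$. The regret is therefore at least $T\cdot\frac{q\eta}8\cdot\frac n4=\eta T/128=\Omega(\min\{n\sqrt T,T\})$.
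\end{proof}

\appendix

\section{Basic Inequalities}\label{app:tools}

\begin{Theorem}[Freedman's Inequality~\cite{Freedman}]
Let $\xi_1,\ldots,\xi_N$ be martingale differences with $|\xi_t|\le c$, and let $W$ be the sum of their conditional variances. For all $v,\ell>0$,
\[
\textstyle\Pr\big[\,|\sum_t\xi_t|>\sqrt{2v\ell}+c\ell\ \text{ and }\ W\le v\,\big]\le2e^{-\ell}.
\]
For independent $\xi_t$ this is Bernstein's inequality.
\end{Theorem}

\begin{Theorem}[Bernstein's Inequality for Empirical Products]\label{thm:product}
Let $F:[0,1]^n\to[0,c]$, and let $\hE$ refer to the product of the empirical distributions of $b$ independent samples from each box. With probability at least $1-2e^{-\ell}$,
\[
|\hE F-\E F|\le\sqrt{2c\,\E F\cdot\ell/b}+c\ell/b .
\]
\end{Theorem}

\begin{proof}
This is Hoeffding's argument for U-statistics~\cite{Hoeffding}. Any fixed way of matching the samples into $b$ disjoint vectors gives an average of $b$ independent copies of $F(X)$, each with variance at most $c\,\E F$. The quantity $\hE F$ is the mean of these averages over all matchings. By Jensen's inequality, its moment generating function is at most that of a single average. The proof of Bernstein's inequality therefore applies unchanged.
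\end{proof}

\begin{Theorem}[Spectral Sparsification~\cite{BSS}]\label{thm:bss}
Given $y_1,\ldots,y_K\in\mathbb R^d$, one can compute in polynomial time weights $\alpha_k\ge0$, at most $4d$ of them nonzero, such that $\sum_ky_ky_k^\top\preceq\sum_k\alpha_ky_ky_k^\top\preceq9\sum_ky_ky_k^\top$.
\end{Theorem}

\section{Missing Proof from Section 2}\label{app:missing}

\begin{proof}[Proof of Claim~\ref{clm:init}]
Let $\check G_i$ be the empirical version of $G_i$ for the first set of samples. Recall that $L\le m$.

\medskip\noindent\emph{Prophet Inequality.}
As in~\cite{JKMS}, the point is that the total variance does not grow with $n$. For each $i$, the difference $\sum_{j\ge i}\check G_j(V_{j+1})-V_i$ is a sum of independent centered terms of size at most $1/m$. Its variance is at most $\sum_j\mu_j/m\le1/m$, so w.h.p.\ its absolute value is $O(\sqrt{L/m})$. Apply Claim~\ref{clm:stable} to the empirical instance with $v=V$. This gives $|h_i|\le|s_i-\sigma_i|\lesssim\sqrt{L/m}$.

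\medskip\noindent\emph{Pandora's Box.}
We drop the index $i$. Both $G$ and $\check G$ are $1$-Lipschitz. Bernstein's inequality on a grid of step $1/m$ therefore shows that, w.h.p.,
\[
|\check G(y)-G(y)|\lesssim\sqrt{G(y)L/m}+L/m\qquad\text{for all }y\in[0,1].
\]
Let $\eta=C(\sqrt{cL/m}+L/m)$ for a large constant $C$. The case $s=\sigma$ is trivial. If $s>\sigma$, then $\check G(s)=c$, and so $c-\eta\le G(s)\le G(\sigma)\le c$. If $s<\sigma$, then $\check G(s)\le c=G(\sigma)$, and so $c\le G(s)\le c+\eta$. In both cases,
\[
\E|h|=|G(s)-G(\sigma)|\le\eta,\qquad G(s)\le2c+O(L/m),\qquad G(t)\ge c-\eta,
\]
where $t=\max\{s,\sigma\}$.

If $c<2\eta$, then $\eta\lesssim L/m$, and $\E h^2\le\E|h|\le\eta$. Otherwise $c\gtrsim L/m$, and
\[
\eta\ge\E|h|\ge|s-\sigma|\Pr[X\ge t]\ge|s-\sigma|\,G(t)\ge|s-\sigma|\,c/2 .
\]
Hence $\E h^2\le|s-\sigma|\,\E|h|\le2\eta^2/c\lesssim L/m$.
\end{proof}

\end{document}
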